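# The Kazhdan–Lusztig correspondence for cotangent Lie superalgebras and non-abelian gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak h$ be any finite-dimensional complex Lie superalgebra. We prove that the Kazhdan–Lusztig category of the affine vertex superalgebra of $\mathfrak h\ltimes\mathfrak h^*$, at its canonical level, is braided equivalent to an explicit category of modules over the Drinfeld double of the supergroup of $\mathfrak h$. This proves a conjecture of Niu on the perturbative boundary algebras of B-twisted 3d $\mathcal N=4$ gauge theories, for every reductive gauge group. It was previously known for tori.

## 1. Introduction

Let $\mathfrak d=\mathfrak h\ltimes\mathfrak h^*$, with its canonical pairing $\kappa_0$. Let $\mathrm{Kil}$ be the Killing form of $\mathfrak h$, extended by zero. Let $\mathbb V$ be the universal affine vertex superalgebra of $\mathfrak d$ at level
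$$\kappa=\kappa_0-\mathrm{Kil}.$$
Its Kazhdan–Lusztig category $\mathrm{KL}$ consists of the grading-restricted generalized $\mathbb V$-modules of finite length, with even morphisms.

The main example is $\mathfrak h=\mathfrak g\ltimes\Pi V$, where $V$ is a representation of a reductive group $G$. Then $\kappa|_{\mathfrak g}=\mathrm{tr}_V-\mathrm{Kil}_{\mathfrak g}$, and $\mathbb V$ is the perturbative boundary algebra of the B-twisted gauge theory $(G,T^*V)$ [CG, CDG].

Niu constructed a quasi-triangular Hopf structure on $U(\mathfrak d)[[\hbar]]$. He conjectured that, for every reductive $G$, it can be evaluated at a numerical $\hbar$, and that the resulting modules are equivalent to a full subcategory of $\mathbb V$-modules [Ni, §1.2].

**Previous results.**

* $\mathrm{KL}$ is a rigid braided category for $\mathfrak d=\mathfrak{gl}(1|1)$, by Creutzig–McRae–Yang [CMY], and for $G$ a torus, by Ballin–Creutzig–Dimofte–Niu [BCDN].
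* Creutzig–Niu [CN] proved the equivalence with a quantum group when $G$ is a torus acting faithfully. Their proof uses free fields and a reduction to copies of $\mathfrak{gl}(1|1)$. To my knowledge this is the best previous result.
* For general $G$, Dimofte–Niu [DN] derived the expected quantum group by physical arguments.
* Huang [Hu] proved that $C_1$-cofinite modules always form a braided category. McRae [Mc] proved its rigidity when the algebra is simple and self-dual and the category is closed under contragredients. These theorems do not identify the category.

**New results.** Let $H$ be the simply connected supergroup of $\mathfrak h$, and let $\mathfrak z$ be the centre of $\mathfrak h_{\bar0}$. Let $\mathcal D$ be the category of finite-dimensional modules of the Drinfeld double $\mathcal O(H)\rtimes U(\mathfrak h)$ supported on $\exp\mathfrak z$. It is defined precisely in §2.

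**Theorem A.** *For every finite-dimensional Lie superalgebra $\mathfrak h$, the category $\mathrm{KL}$, with its Huang–Lepowsky–Zhang tensor structure, is rigid and braided tensor equivalent to $\mathcal D$.*

This proves Niu's conjecture (§8). It goes further in two ways: it describes all of $\mathrm{KL}$, and it needs no reductivity. We also deduce that the self-extensions of the vacuum recover the Higgs branch. We do not treat other levels, or the extension of $\mathbb V$ by boundary monopoles, which is a separate question in [Ni].

**Method.** The starting point is the analysis by Babichenko, Kawasetsu, Ridout and Stewart [BKRS] of the Nappi–Witten algebra. This is $\mathfrak d$ for the two-dimensional non-abelian Lie algebra $\mathfrak h$. They observe that positive modes, applied in a suitable order, act as partial derivatives and eliminate every negative mode except a resonant one.

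This argument extends to every $\mathfrak h$. In $\mathrm{KL}$ the resonant modes are odd, which forces finite length (§3). Away from resonance we build the tensor structure of the equivalence from connection matrices of Fuchsian systems (§§4–6). A categorical argument then extends it across the resonances (§7).

## 2. Set-up

All linear algebra takes place in superspaces, with Koszul signs understood. We write $\tau$ for the flip. From now on $\hbar=2\pi\sqrt{-1}$.

### 2.1. The affine algebra

The modes satisfy $[a_m,b_n]=[a,b]_{m+n}+m\kappa(a,b)\delta_{m+n,0}$. Subscripts $\pm$ denote spans of positive or negative modes.

Let $\Omega=\sum e_a\otimes e^a$ be the tensor inverse to $\kappa_0$, and put $C=\frac12\sum e_ae^a$. The Killing form of $\mathfrak d$ is $2\,\mathrm{Kil}$, so the shifted level is $\kappa_0$. Hence $\frac12\sum{:}e_ae^a{:}$ is the Sugawara vector (cf. [FS]).

For a finite-dimensional $\mathfrak d$-module $M$, let $\mathbb W(M)=U(\mathfrak d_-)\otimes M$ be the Weyl module. Let $\mathrm{pr}:\mathbb W(M)\to M$ be the projection to degree zero. On $\mathbb W(M)$ we have $L_0=\deg+\mathbb W(C)$.

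For $t\in\mathfrak h^*_{\bar0}$ we have $(\operatorname{ad}t)^2=0$. So the joint generalized eigenspaces of $\mathfrak h_{\bar 0}^*$ in a finite-dimensional $\mathfrak d$-module, or in an object of $\mathrm{KL}$, are submodules. Each eigenvalue $\nu\in\mathfrak h_{\bar0}$ lies in $\mathfrak z$, because $[x,t]$ has trace zero for $x\in\mathfrak h_{\bar0}$. Writing $\mathcal M$ for the finite-dimensional $\mathfrak d$-modules, we get
$$\mathcal M=\bigoplus_{\nu\in\mathfrak z}\mathcal M_\nu,\qquad \mathrm{KL}=\bigoplus_{\nu\in\mathfrak z}\mathrm{KL}_\nu .$$

Call $\nu$ *non-resonant* if $\operatorname{ad}\nu$ has no eigenvalue in $\mathbb Z\setminus\{0\}$.

Let $Q\subset\mathfrak z^*$ be the group generated by the generalized weights of $\mathfrak z$ on $\mathfrak h$. A family $(\nu_1,\dots,\nu_n)$ is *good* if
$$\textstyle\sum_i\alpha_i(\nu_i)\notin\mathbb Z\setminus\{0\}\quad\text{for all }\alpha_i\in Q.$$
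A subgroup of $\mathfrak z$ is good if all its finite families are good. A good family generates a good subgroup, whose elements are non-resonant.

"Generic" will mean outside a countable union of affine hyperplanes. The definition gives:

**(G)** For any good family, possibly empty, and any $\nu$, the family stays good when $\nu+\mu$ is adjoined, for generic $\mu$.

### 2.2. The quantum group

Let $S$ range over finite-dimensional local supercommutative algebras, with maximal ideals $\mathfrak m_S$. Put $\mathfrak h(S)=(S\otimes\mathfrak h)_{\bar0}$. Let $H(S)$ be the simply connected complex Lie group with this Lie algebra. It acts on $S\otimes M$ for every finite-dimensional $\mathfrak h$-module $M$.

For $\nu\in\mathfrak z$ define formal superspaces by
$$\hat{\mathfrak h}_\nu(S)=\nu+\mathfrak h(\mathfrak m_S),\qquad \hat H_\nu(S)=e^{\hbar\nu}\exp\mathfrak h(\mathfrak m_S).$$
The group $H$ acts on both by conjugation, and on their functions by $(k\cdot f)(p)=f(k^{-1}\cdot p)$.

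An *equivariant module* on such a space $X$ is a finite-dimensional module over $\mathcal O(X)\rtimes U(\mathfrak h)$. Since $S(\mathfrak h^*)$ is the ring of polynomials on $\mathfrak h$, the equivariant modules on $\hat{\mathfrak h}_\nu$ form $\mathcal M_\nu$.

Let $\mathcal D_\nu$ be the category of equivariant modules on $\hat H_\nu$, and put $\mathcal D=\bigoplus_\nu\mathcal D_\nu$. It has the usual rigid braided structure of a Drinfeld double:

* On $M_1\otimes M_2$, the algebra $\mathfrak h$ acts diagonally, and a function $f$ acts as $f(g_2g_1)$.
* The braiding is $\tau\circ T(g_2,1)$, in the notation of §2.3. That is, the tautological group element of $M_2$ acts on $M_1$.

For non-resonant $\nu$, the equivariant map $A\mapsto e^{\hbar A}$ from $\hat{\mathfrak h}_\nu$ to $\hat H_\nu$ has invertible differential. It therefore gives an equivalence
$$F:\mathcal M_\nu\to\mathcal D_\nu$$
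which is the identity on underlying $\mathfrak h$-modules.

### 2.3. An operator calculus

Let $M_i$ be equivariant modules on spaces $X_i$ as above. Put $X=\prod_{i=1}^nX_i$ and $M=\bigotimes M_i$. Define
$$T:\mathcal O(X)\otimes\operatorname{End}M\to\operatorname{End}M,\qquad f\otimes\theta\mapsto f\theta .$$
A map $u:X\to H^n$ or $\xi:X\to\mathfrak h^n$, natural in $S$, is an $\operatorname{End}M$-valued function on $X$. So $T(u)$ and $T(\xi)$ are defined, and they are natural in the $M_i$. Put $\varphi_u(p)=u(p)^{-1}\cdot p$.

**Lemma 1.** *For $u:X\to H^n$, $f\in\mathcal O(X)$ and $\Theta\in\mathcal O(X)\otimes\operatorname{End}M$,*
$$T(u)f=(f\circ\varphi_u)\,T(u),\qquad T(u)T(\Theta)=T\big(u\cdot(\Theta\circ\varphi_u)\big).$$
*If $\varphi_u$ is invertible, then $T(u)$ has inverse $T(u^{-1}\circ\varphi_u^{-1})$, where $u^{-1}$ is the pointwise inverse. If $u$ is equivariant for simultaneous conjugation, then $T(u)$ commutes with the diagonal $\mathfrak h$.*

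*Proof.* The group $H(S)^n$ is connected. So equivariance integrates to $kf=(k\cdot f)k$ on $S\otimes M$, for $k\in H(S)^n$.

Take $S=\mathcal O(X)/\mathfrak m^N$ with $\mathfrak m^NM=0$, and let $k$ be the value of $u$ at the tautological point. Applying $T$ gives the first identity. The second follows by writing $\Theta=\sum f_j\otimes\theta_j$, and it gives the formula for the inverse.

Finally, $T$ is $\mathfrak h$-equivariant, and an equivariant $u$ is an invariant element of its source. ∎

## 3. Weyl modules

**Theorem B.** *Let $M\in\mathcal M_\nu$. Put $r_n=\dim\ker(n-\operatorname{ad}\nu|_{\mathfrak d})$ and $r=\sum_{n\ge1}r_n$.*

(a) *$\mathbb W(M)$ has length at most $2^r\dim M$.*

(b) *If $\nu$ is non-resonant, then $\mathbb W:\mathcal M_\nu\to\mathrm{KL}_\nu$ is an equivalence, and the contragredient $\mathbb W(M)'$ is $\mathbb W(M^*)$.*

Choose a homogeneous basis $v_1,v_2,\dots$ of $M$ such that $(t-t(\nu))v_j\in\langle v_1,\dots,v_{j-1}\rangle$ for all $t\in\mathfrak h^*$.

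Put $W_0=S(\mathfrak h^*_-)\otimes M$. Let $W_p$ be spanned by products of at most $p$ negative $\mathfrak h$-modes applied to $W_0$. By PBW,
$$W_p/W_{p-1}=S^p(\mathfrak h_-)\otimes S(\mathfrak h_-^*)\otimes M.$$
Given $u\ne0$, take the least $p$ with $u\in W_p$, and write the class of $u$ as $\sum\sigma_j\otimes v_j$. The largest $j$ with $\sigma_j\neq0$ is the *index* of $u$. The corresponding $\sigma_j\in S(\mathfrak d_-)$ is its *symbol*.

For $n\ge1$ choose a complement $\mathfrak c_n$ to $\ker(n-\operatorname{ad}\nu)$ in $\mathfrak d$, compatible with parity and with $\mathfrak d=\mathfrak h\oplus\mathfrak h^*$. Let $\mathfrak c\subset\mathfrak d_-$ be spanned by the modes $b_{-n}$ with $b\in\mathfrak c_n$. Call $u\neq 0$ *regular* if its symbol lies in $S(\mathfrak c)$.

The next lemma is the elimination argument of [BKRS, Appendix A].

**Lemma 2.** *Let $u$ be regular with non-constant symbol $\sigma$. Then for some $a\in\mathfrak d$ and $n>0$, the vector $a_nu$ is nonzero and regular, has the same index, and has a symbol of smaller polynomial degree.*

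*Proof.* Let $j$ be the index of $u$. Suppose first that $p>0$.

Every $\mathfrak h^*$-mode preserves the filtration and acts on its quotients through the factor $W_0$. For $t\in\mathfrak h^*$ and $n>0$, the mode $t_n$ kills $W_0$. It therefore maps $W_p$ to $W_{p-1}$. On the quotients it induces the derivation
$$x_{-m}\mapsto[t,x]_{n-m}+n\kappa_0(t,x)\delta_{nm}.$$
The right side acts on $W_0$, triangularly with respect to the $v_j$. On the coefficient of $v_j$ it is zero for $m<n$. For $m=n$ it is the scalar $\kappa_0\big(t,(n-\operatorname{ad}\nu)x\big)$.

Take $n$ maximal such that a variable $x_{-n}$ with $x\in\mathfrak h$ occurs in $\sigma$. Then terms with $m>n$ do not arise. Every linear form on $\mathfrak c_n\cap\mathfrak h$ equals $\kappa_0(t,(n-\operatorname{ad}\nu)\,\cdot\,)$ for some $t$. So we can choose $t$ to make the symbol of $t_nu$ a nonzero partial derivative of $\sigma$.

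Now suppose $p=0$. For $x\in\mathfrak h$ and $n>0$, the mode $x_n$ acts on $W_0$ as the derivation $t_{-m}\mapsto[x,t]_{n-m}+n\kappa_0(x,t)\delta_{nm}$. The same argument applies with $\mathfrak h$ and $\mathfrak h^*$ exchanged. ∎

*Proof of Theorem B.* (a) Since $\mathbb W$ is exact, we may assume that $M$ is simple. Then $L_0-\deg$ is a scalar, so subquotients of $\mathbb W(M)$ are graded.

Let $\chi(q)$ be the graded dimension of $S(\mathfrak c)$. It converges for $0<q<1$. Because $\operatorname{ad}\nu$ vanishes on $\mathfrak d_{\bar0}$, the kernels of $n-\operatorname{ad}\nu$ are odd. Hence
$$\operatorname{ch}\mathbb W(M)=\dim M\cdot\chi(q)\prod_n(1+q^n)^{r_n}.$$

Let $Y$ be a nonzero subquotient, with lowest piece $N\in\mathcal M_\nu$ in degree $e$. Consider the map $\mathbb W(N)\to Y$. Apply the ordered monomials in a basis of $\mathfrak c$, with $\mathfrak h$-modes on the left, to the first basis vector $v_1$ of $N$.

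Every nonzero combination of these vectors is regular of index $1$. If one lay in the kernel, repeated use of Lemma 2 would put $v_1$ in the kernel, which is false. So $\operatorname{ch}Y\ge q^e\chi(q)$ coefficientwise.

A filtration of $\mathbb W(M)$ with $\ell$ nonzero layers therefore gives
$$\sum_{i=1}^\ell q^{e_i}\le\dim M\prod_n(1+q^n)^{r_n}\qquad(0<q<1).$$
Letting $q\to1$ proves (a).

(b) Now $\mathfrak c=\mathfrak d_-$. A homogeneous vector of positive degree has non-constant symbol, so Lemma 2 gives $\mathbb W(M)^{\mathfrak d_+}=M$. Thus $\mathbb W$ is fully faithful, and every nonzero submodule of $\mathbb W(M)$ meets $M$.

It follows that the simple objects of $\mathrm{KL}_\nu$ are Weyl modules. As $-\nu$ is also non-resonant, the natural map $\mathbb W(M^*)\to\mathbb W(M)'$ is injective. It is bijective by comparison of characters.

Let $X\in\mathrm{KL}_\nu$ and $M=X^{\mathfrak d_+}$. This space is finite-dimensional because $X$ has finite length. The map $\mathbb W(M)\to X$ is injective, so its transpose $X'\to\mathbb W(M^*)$ is onto.

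Since $\mathbb W(M^*)$ is free over $U(\mathfrak d_-)$, the transpose has a weight-preserving $\mathfrak d_-$-linear section. Hence $X=\mathbb W(M)\oplus Y$ with $Y$ stable under $\mathfrak d_+$. Now $Y^{\mathfrak d_+}=0$ and the weights are bounded below, so $Y=0$. ∎

In particular, $\mathbb V$ is simple.

## 4. Fusion

Weyl modules are $C_1$-cofinite, so every object of $\mathrm{KL}$ is too. Conversely, a $C_1$-cofinite grading-restricted module is finitely generated. It thus has a finite filtration by quotients of Weyl modules, and has finite length by Theorem B.

We use the following existence theorem [CY, Theorem 3.3.4], in its version for superalgebras [CMY, §2.3]: *if the $C_1$-cofinite grading-restricted generalized modules are exactly those of finite length, then they carry the braided tensor structure of* [HLZ].

So $\mathrm{KL}$ is braided monoidal, with right exact product $\boxtimes$. Zero modes act on intertwining operators by the Leibniz rule, so $\mathrm{KL}_\mu\boxtimes\mathrm{KL}_\nu\subset\mathrm{KL}_{\mu+\nu}$. The rest of this section follows the classical pattern of [KL].

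**Lemma 3.** *Let $M\in\mathcal M_\mu$ and $N\in\mathcal M_\nu$, with $\mu+\nu$ non-resonant. Then $\mathbb W(M)\boxtimes\mathbb W(N)=\mathbb W(M\otimes N)$ naturally. The universal intertwining operator satisfies $\mathrm{pr}\,\mathcal Y(m,1)n=m\otimes n$.*

*Proof.* Every object of $\mathrm{KL}_{\mu+\nu}$ has the form $\mathbb W(L)=\mathbb W(L^*)'$. Evaluation at $1$ identifies intertwining operators into it with $P(1)$-intertwining maps [HLZ, Part III]. As the currents generate $\mathbb V$, these are the functionals on $\mathbb W(L^*)\otimes\mathbb W(M)\otimes\mathbb W(N)$ invariant under $\mathfrak d$-valued rational functions with poles at $\infty,1,0$.

Such functions have arbitrary principal parts, and those without poles are constant. By PBW, restriction to degree zero identifies the invariant functionals with $\operatorname{Hom}_{\mathfrak d}(M\otimes N,L)$. Now apply Yoneda's lemma. ∎

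For a good subgroup $\Lambda$, we identify $\mathrm{KL}_\Lambda=\bigoplus_{\nu\in\Lambda}\mathrm{KL}_\nu$ with $\mathcal M_\Lambda$. We next describe its braiding and associator.

We have $\mathcal Y(m,z)=z^{L_0}\mathcal Y(z^{-L_0}m,1)z^{-L_0}$ and $\Omega=\Delta C-C\otimes1-1\otimes C$. Hence $\mathrm{pr}\,\mathcal Y(m,z)n=z^\Omega(m\otimes n)$. The braiding sends $\mathcal Y(m,1)n$ to $\pm e^{L_{-1}}\mathcal Y(n,e^{\hbar/2})m$, so it equals
$$e^{\hbar\Omega/2}\tau. \tag{1}$$

For three modules define endomorphisms $P$ and $I$ of $M_1\otimes M_2\otimes M_3$ by
$$P=\mathrm{pr}\,\mathcal Y(\cdot,z_1)\mathcal Y(\cdot,z_2)\,\cdot\,,\qquad I=\mathrm{pr}\,\mathcal Y(\mathcal Y(\cdot,z_1-z_2)\,\cdot\,,z_2)\,\cdot\,.$$
By its definition, the associator $\mathcal A:M_1\boxtimes(M_2\boxtimes M_3)\to(M_1\boxtimes M_2)\boxtimes M_3$ satisfies
$$\mathcal AP=I\qquad(z_1>z_2>z_1-z_2>0). \tag{2}$$

On degree zero, $L_{-1}=\sum(e_a)_{-1}e^a$, and $\mathrm{pr}$ kills the image of $\mathfrak d_-$. So the Ward identities show that $P$ and $I$ solve the Knizhnik–Zamolodchikov (KZ) equations, with $z_3=0$ and $j=1,2$:
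$$\partial_j\Phi=\Phi\sum_{i\ne j}\frac{\Omega_{ij}}{z_j-z_i}. \tag{3}$$

Expand the inner intertwining operator by degree, and use naturality of the outer one to move the Casimir operators. This gives
$$P(1,\varepsilon)=\varepsilon^{\Omega_{23}}(1+O(\varepsilon)),\qquad I(1+\varepsilon,1)=\varepsilon^{\Omega_{12}}(1+O(\varepsilon)), \tag{4}$$
where the last factors are power series in $\varepsilon$.

## 5. The twist

Reshetikhin and Harnad [Re, Ha] showed that the KZ equations quantize the Schlesinger equations. For $\mathfrak d$, the Schlesinger equations solve them exactly, as we now show.

Suppose that $\nu_1,\dots,\nu_n$ and their sum are non-resonant. Take $A_i\in\hat{\mathfrak h}_{\nu_i}(S)$ and real points $z_1>\dots>z_n$. Consider the equation
$$\Psi^{-1}\partial_w\Psi=\sum_i\frac{A_i}{w-z_i}$$
for $H(S)$-valued functions on the upper half-plane.

Put $A_\infty=\sum A_i$. The operators $\operatorname{ad}A_i$ and $\operatorname{ad}A_\infty$ have no nonzero integer eigenvalues. The Frobenius method therefore gives unique solutions
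$$\Psi=w^{A_\infty}G_\infty(w),\qquad\Psi_i=(w-z_i)^{A_i}G_i(w),$$
where $G_\infty$ and $G_i$ are holomorphic and equal to $1$ at $\infty$ and $z_i$ respectively. These solutions depend holomorphically on parameters.

Define $c_i\in H(S)$ by $\Psi_i=c_i\Psi$. This is an equivariant map $c:\prod\hat{\mathfrak h}_{\nu_i}\to H^n$. For $M_i\in\mathcal M_{\nu_i}$ put
$$J(z)=T(c)\in\operatorname{End}(M_1\otimes\dots\otimes M_n).$$
It is invariant under translation of $z$. We continue it to complex $z$ by deforming the paths from $\infty$ to the $z_i$.

Write $a=\varphi_c(A)$, so that $a_i=c_i^{-1}A_ic_i$. Then
$$\Psi=(w-z_i)^{a_i}c_i^{-1}G_i(w). \tag{5}$$
A large counterclockwise loop based in the upper half-plane encircles $z_n$ first and $z_1$ last. Therefore
$$e^{\hbar A_\infty}=e^{\hbar a_n}\cdots e^{\hbar a_1}. \tag{6}$$

**Lemma 4.** *$J(z)$ is invertible, and $J(z)^{-1}$ solves (3) for all $j$.*

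*Proof.* Suppose that $A$ and $\tilde A$ give the same $a$. By (6) and non-resonance, $A_\infty=\tilde A_\infty$. By (5), $\Psi^{-1}\tilde\Psi$ extends holomorphically to $\mathbb P^1$, with value $1$ at $\infty$. It takes values in $\exp\mathfrak h(\mathfrak m_S)$, an affine space, so it is constant. Hence $A=\tilde A$.

Thus $\varphi_c$ is injective on $S$-points for every $S$. Its differential is then bijective, so it is an automorphism. By Lemma 1, $J^{-1}=T(u)$ with $u=c^{-1}\circ\varphi_c^{-1}$. Moreover $\varphi_u(a)=A$.

Now fix $a$ and vary $z$, so that $A$ varies. By (6), $A_\infty$ is constant. The monodromy of $\Psi$ is constant too, so $\Psi^{-1}\partial_j\Psi$ is single-valued in $w$. It vanishes at $\infty$, and (5) determines its poles. Thus
$$\Psi^{-1}\partial_j\Psi=-\frac{A_j}{w-z_j}.$$
Evaluate this at $w=z_i$ for $i\ne j$. Also evaluate $\Psi^{-1}(\partial_w+\partial_j)\Psi$ at $w=z_j$. By (5), we obtain
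$$u_i^{-1}\partial_ju_i=\frac{A_j}{z_j-z_i}\quad(i\neq j),\qquad u_j^{-1}\partial_ju_j=\sum_{i\ne j}\frac{A_i}{z_j-z_i}.$$

The tensor $\Omega$ is the canonical element of $\mathfrak h^*\otimes\mathfrak h$ plus its flip. So $\Omega_{ij}=T(\xi_{ij})$, where $\xi_{ij}(A)$ has $A_j$ in place $i$, has $A_i$ in place $j$, and is zero elsewhere. The last display says that
$$\partial_ju=u\sum_{i\ne j}\frac{\xi_{ij}\circ\varphi_u}{z_j-z_i}.$$
Applying $T$ and Lemma 1 gives (3). ∎

For $n=2$ put $J_{M,N}=J(1,0)$. By Lemma 4,
$$J(z_1,z_2)=(z_1-z_2)^{-\Omega}J_{M,N}. \tag{7}$$

**Lemma 5.** *$J_{M,N}$ is an isomorphism $FM\otimes FN\to F(M\otimes N)$ in $\mathcal D$. It intertwines the braiding of $\mathcal D$ with (1).*

*Proof.* By Lemma 1, $J_{M,N}$ commutes with $\mathfrak h$. By Lemma 1 and (6),
$$J_{M,N}\,f(e^{\hbar A_2}e^{\hbar A_1})=f(e^{\hbar(A_1+A_2)})\,J_{M,N}.$$
This proves the first assertion.

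Keep $z_2=0$ and move $z_1$ from $1$ to $-1$ through the upper half-plane. The path to $z_2$ now passes counterclockwise around $z_1$. Let $(c_1',c_2')$ be the connection elements of the final configuration for straight paths, and put $a_1=c_1'^{-1}A_1c_1'$. By (5), the continued elements are $(c'_1,\;c'_2e^{-\hbar a_1})$.

Lemma 1 and (7) now give
$$e^{-\hbar\Omega/2}J_{M,N}=\tau J_{N,M}\tau\cdot T(1,e^{-\hbar A_1}).$$
Rearranging, we get $e^{\hbar\Omega/2}\tau\,J_{N,M}=J_{M,N}\,\tau\,T(e^{\hbar A_2},1)$, as required. ∎

## 6. Associativity

**Proposition 6.** *Let $(\nu_1,\nu_2,\nu_3)$ be good and let $M_i\in\mathcal M_{\nu_i}$. Then*
$$P\,J(z)=J_{M_1,M_2\otimes M_3}(1\otimes J_{M_2,M_3}),\qquad I\,J(z)=J_{M_1\otimes M_2,M_3}(J_{M_1,M_2}\otimes1).$$

In the nilpotent case, this is a form of the relation between associators and Kashiwara–Vergne solutions [AET, AN]. The matching in Step 3 is in the spirit of Jimbo [Ji].

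*Proof.* We prove the first identity. The second is proved in the same way, with $z_1,z_2$ colliding at $1$.

**Step 1: families.** The algebra $\mathfrak z$ is central in $\mathfrak d_{\bar0}$. So $M_i$ is a direct sum of $\mathfrak d_{\bar0}$-modules $N$, each with a single generalized $\mathfrak z$-weight. Each $\lambda\in\mathfrak z$ defines a character $\mathbb C_\lambda$ of $\mathfrak d_{\bar0}$, by $x+t\mapsto t(\lambda)$. Put
$$M_i(\lambda)=U(\mathfrak d)\otimes_{U(\mathfrak d_{\bar0})}(N\otimes\mathbb C_{\lambda-\nu_i})\in\mathcal M_\lambda .$$
This is a polynomial family of representations on a fixed finite-dimensional space. Its generalized $\mathfrak z$-weights lie in one coset of $Q$.

The module $M_i$ is a quotient of a direct sum of modules $M_i(\nu_i)$. By naturality we may assume that $M_i=M_i(\nu_i)$.

**Step 2: reduction to small parameters.** Let $M\in\mathcal M_\lambda$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O(\hat{\mathfrak h}_\lambda)$. Moving the $\mathfrak h^*$-factors of $C$ to the left gives $C=T(A)+t_*$, for a fixed even $t_*\in\mathfrak h^*$. So $C$ acts on $M/\mathfrak mM$ as $\lambda+t_*(\lambda)$.

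Apply this to each generalized eigenspace of $C$, and use Nakayama's lemma. It follows that
$$\operatorname{Spec}(C|_M)\subset t_*(\lambda)+\operatorname{Spec}(\lambda|_M). \tag{8}$$
This is the analogue of the constraint on conformal weights in [BKRS, §4].

By (8), the eigenvalues of $\Omega_{23}$ on $M_2(\lambda_2)\otimes M_3(\lambda_3)$ are small for small $\lambda$. Their differences have the form $\alpha(\lambda_2)+\beta(\lambda_3)$ with $\alpha,\beta\in Q$.

Let $\mathcal U\subset\mathfrak z^3$ be the set where all partial sums of the $\lambda_i$ are non-resonant, and no two eigenvalues of $\Omega_{23}$ differ by a nonzero integer. It contains $0$ and, by goodness, $(\nu_1,\nu_2,\nu_3)$. Its complement is a locally finite union of hypersurfaces, so it is connected.

On $\mathcal U$, equation (3) for $z=(1,\varepsilon,0)$ has a unique solution $P_\lambda$ of the form (4). It is holomorphic in $\lambda$, and equals $P$ at $\lambda=\nu$.

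The operators $J$ are holomorphic on $\mathcal U$ as well. Indeed, they can be computed with one fixed $S$, taking $A_i$ to be $\lambda_i$ plus a fixed element of $\mathfrak h(\mathfrak m_S)$. So it suffices to prove the identity for $P_\lambda$ with $\lambda$ near $0$.

**Step 3: matching.** Fix a small $\delta>0$. Take $\lambda$ so small that the eigenvalues of $\Omega_{23}$, and those of all partial sums of the $\lambda_i$ on each $M_j(\lambda_j)$, have modulus less than $\delta$. We measure group elements in the representations $S\otimes M_j(\lambda_j)$.

Write $x\approx y$ if $x=(1+O(\varepsilon^{1/2-K\delta}))y$ as $\varepsilon\to0^+$, for some absolute constant $K$. All the elements compared below, and their inverses, are $O(\varepsilon^{-K\delta})$. So these relations can be multiplied and inverted.

We compare the system at $z=(1,\varepsilon,0)$ with two others:

* the outer system $\frac{A_1}{w-1}+\frac{A_2+A_3}{w}$, with connection elements $b_1,b_2$;
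* the inner system $\frac{A_2}{w-\varepsilon}+\frac{A_3}{w}$, with connection elements $d_2,d_3$.

If $\Psi^{-1}\Psi'=\alpha$ and $\Phi^{-1}\Phi'=\beta$, then
$$(\Psi\Phi^{-1})'=(\Psi\Phi^{-1})\,\Phi(\alpha-\beta)\Phi^{-1}.$$
By Gronwall's inequality, the change in $\Psi\Phi^{-1}$ along a path is controlled by $\int\|\Phi(\alpha-\beta)\Phi^{-1}\|\,|dw|$. If both solutions are normalized at the initial point of the path, then $\Psi\Phi^{-1}\to1$ there, since $2\delta<1$.

Put $w_0=\sqrt{-1}\,\varepsilon^{1/2}$. We obtain four estimates.

1. On the imaginary axis from $\infty$ to $w_0$, the full and outer systems differ by $O(\varepsilon|w|^{-2})$. The outer solution and its inverse are $O(\varepsilon^{-\delta}+|w|^\delta)$. Hence $\Psi(w_0)\approx\Psi^{\rm out}(w_0)$.
2. For $i=2,3$, on the segment from $z_i$ to $w_0$, the full and inner systems differ by $O(1)$. Rescaling $w$ by $\varepsilon$ shows that $\Psi_i^{\rm in}$ and its inverse are $O(\varepsilon^{-2\delta}|w-z_i|^{-\delta})$. Hence $\Psi_i(w_0)\approx d_i\Psi^{\rm in}(w_0)$.
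3. By their normalizations, $\Psi^{\rm in}(w_0)\approx w_0^{A_2+A_3}\approx b_2\Psi^{\rm out}(w_0)$.
4. On the vertical ray from $1$, the full and outer systems again differ by $O(\varepsilon|w|^{-2})$. Hence $c_1\approx b_1$.

Together these give $c\approx(b_1,d_2b_2,d_3b_2)$. By Lemma 1 and the equivariance of $d$,
$$T(b_1,d_2b_2,d_3b_2)=T(b_1,b_2,b_2)\,T(1,d_2,d_3)=J_{M_1,M_2\otimes M_3}\,(1\otimes J(\varepsilon,0)).$$
The first factor commutes with $\Omega_{23}$, by naturality. So for small $\delta$, equation (7) gives
$$J(1,\varepsilon,0)=\varepsilon^{-\Omega_{23}}J_{M_1,M_2\otimes M_3}(1\otimes J_{M_2,M_3})+O(\varepsilon^{1/4}).$$

By Lemma 4, the product $P_\lambda(1,\varepsilon)J(1,\varepsilon,0)$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ and using (4) proves the identity. ∎

By (2), Proposition 6 says that $J$ intertwines the associators. Also $F(\mathbb C)$ is the unit object. With Lemma 5, we have proved:

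**Corollary 7.** *For every good subgroup $\Lambda$, the pair $(F,J)$ is a braided tensor equivalence $\mathrm{KL}_\Lambda\to\mathcal D_\Lambda$.*

This already proves Theorem A if $Q=0$. That covers all Lie algebras $\mathfrak h$, and all gauge theories with semisimple $G$. It does not cover $G=GL_n$ with fundamental matter, where resonant blocks occur.

## 7. Proof of Theorem A

We extend $(F,J)$ across the resonances, by an argument modelled on Weil's theorem on group chunks. Write $\mathcal C=\mathrm{KL}$, write $\otimes$ for $\boxtimes$, and suppress associators. Note that $F$ and $J$ do not depend on the choice of $\Lambda$, and that all components $\mathcal C_\nu$ are nonzero.

**Step 1: rigidity.** Objects of good degree are rigid, by Corollary 7. Let $X\ne0$ be such an object. Since the unit is simple, evaluation $X^*\otimes X\to\mathbf 1$ is onto. So every $W$ is a quotient of $X^*\otimes(X\otimes W)$. In particular, the exact functor $X\otimes-$ is faithful.

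Let $W\in\mathcal C_\nu$, and take $X$ of generic degree. By (G), both $X$ and $X\otimes W$ are rigid. Thus $X\otimes W\otimes-$ is exact, and hence so is $W\otimes-$.

Also, every object is a quotient of a rigid one. So $W$ is the cokernel of a map of rigid objects. As $\otimes$ is exact, the kernel of the transposed map is dual to $W$.

**Step 2: objects as functors** (cf. [ENO]). We claim that $W\mapsto W\otimes-$ is an equivalence from $\mathcal C_\nu$ to the category of right exact functors $\mathcal C_\mu\to\mathcal C_{\nu+\mu}$ of right $\mathcal C_0$-module categories.

Choose $0\ne X\in\mathcal C_\mu$, and let $E=X^*\otimes X$, an algebra in $\mathcal C_0$. The map $X\otimes_EX^*\to\mathbf1$ is an isomorphism, because it becomes one after applying $X^*\otimes-$. So any such functor $\Theta$ satisfies
$$\Theta(X')\cong\Theta\big(X\otimes_E(X^*\otimes X')\big)\cong\big(\Theta(X)\otimes_EX^*\big)\otimes X' .$$
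Hence $\Theta\mapsto\Theta(X)\otimes_EX^*$ is a quasi-inverse. The same argument applies to $\mathcal D$.

In particular, a natural $\mathcal D_0$-linear map $W_1\otimes X\to W_2\otimes X$, for $X\in\mathcal D_\mu$, equals $f\otimes1$ for a unique $f$. Applying this twice gives the same conclusion for natural maps $W_1\otimes X\otimes Y\to W_2\otimes X\otimes Y$ that are $\mathcal D_0$-balanced and $\mathcal D_0$-linear.

**Step 3: the functor.** Fix $\nu$. Let $\Sigma_\nu$ be the simplicial complex whose simplices are the finite sets $\{\mu_i\}$ such that both families $(\mu_i)$ and $(\nu+\mu_i)$ are good. By (G), every finite subcomplex lies in a cone. So $\Sigma_\nu$ is nonempty, connected and simply connected.

For a vertex $\mu$, the pair $(F,J)$ identifies the module categories $\mathcal C_\mu,\mathcal C_{\nu+\mu}$ with $\mathcal D_\mu,\mathcal D_{\nu+\mu}$. Step 2 gives an equivalence $F_\mu:\mathcal C_\nu\to\mathcal D_\nu$, together with natural $\mathcal C_0$-linear isomorphisms
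$$j_{W,X}:F_\mu W\otimes FX\to F(W\otimes X)\qquad(X\in\mathcal C_\mu).$$

For an edge $\{\mu,\mu'\}$, take $X\in\mathcal C_\mu$ and $Y\in\mathcal C_{\mu'-\mu}$. Both $J_{X,Y}$ and $J_{W\otimes X,Y}$ are defined. Consider the composite
$$F_\mu W\otimes FX\otimes FY\xrightarrow{J(j\otimes1)}F(W\otimes X\otimes Y)\xrightarrow{(j(1\otimes J))^{-1}}F_{\mu'}W\otimes FX\otimes FY .$$
It is balanced and linear over $\mathcal C_0$, by associativity of $J$. By Step 2 it comes from a natural isomorphism $\iota_{\mu\mu'}:F_\mu\to F_{\mu'}$. Clearly $\iota_{\mu\mu}=1$.

If $\mu,\mu',\mu''$ lie in a simplex, then $\iota_{\mu'\mu''}\iota_{\mu\mu'}=\iota_{\mu\mu''}$. To see this, tensor with $FX\otimes FY\otimes FY'$, where $Y'\in\mathcal C_{\mu''-\mu'}$. Then use associativity of $J$ for the triples $(X,Y,Y')$ and $(W\otimes X,Y,Y')$, both of which have good degrees.

As $\Sigma_\nu$ is simply connected, the $\iota$ identify all the $F_\mu$ with a single equivalence $\tilde F:\mathcal C_\nu\to\mathcal D_\nu$. Along every edge we then have
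$$j_{W,X\otimes Y}(1\otimes J_{X,Y})=J_{W\otimes X,Y}(j_{W,X}\otimes1). \tag{9}$$

**Step 4: the tensor structure.** Let $W\in\mathcal C_\nu$ and $W'\in\mathcal C_{\nu'}$. Choose $\mu$ so that each of $\mu$, $\nu'+\mu$ and $\nu+\nu'+\mu$ is good. By Step 2, there is a unique isomorphism $\tilde J:\tilde FW\otimes\tilde FW'\to\tilde F(W\otimes W')$ with
$$j_{W\otimes W',X}(\tilde J\otimes1)=j_{W,W'\otimes X}(1\otimes j_{W',X})\qquad(X\in\mathcal C_\mu).$$

By (9), two choices $\mu,\mu'$ give the same $\tilde J$ whenever the pair $(\mu,\mu')$ and its translates by $\nu'$ and by $\nu+\nu'$ are good. By (G), any two choices are related in this way to a generic third one. So $\tilde J$ does not depend on $\mu$.

Consider the two maps $\tilde FW\otimes\tilde FW'\otimes\tilde FW''\to\tilde F(W\otimes W'\otimes W'')$ built from $\tilde J$. Tensor them with $FX$, for $X$ of generic degree, and compose with $j$. Both become the composite of three maps $j$. So $\tilde J$ is associative.

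Suppose $\nu$ is good. Whenever $(\nu,\mu)$ is good, the pair $(FW,J_{W,X})$ has the defining property of $(F_\mu W,j_{W,X})$. The resulting identification $\tilde FW=FW$ is independent of $\mu$, again by comparison with a generic third choice. Under it, $\tilde J=J$ on good pairs. So $(\tilde F,\tilde J)$ is a tensor equivalence extending $(F,J)$.

**Step 5: the braiding.** The class of pairs of objects on which $\tilde F$ respects the braiding is closed under quotients, by naturality. It is closed under tensor products in either variable, by the hexagon axioms. It contains the good pairs.

Any homogeneous $W$ and $W'$ are quotients of $X^*\otimes(X\otimes W)$ and $Y^*\otimes(Y\otimes W')$. Choose first $X$ and then $Y$ of generic degree. By (G), each of $X^*,X\otimes W$ forms a good pair with each of $Y^*,Y\otimes W'$. Hence $\tilde F$ is braided. ∎

## 8. Gauge theories

Let $G$ be connected and reductive, let $\rho:G\to GL(V)$ be any finite-dimensional representation, and put $\mathfrak h=\mathfrak g\ltimes\Pi V$.

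In Niu's quantum group [Ni, §2.2], the elements of $\mathfrak h$ are primitive, and
$$\Delta f(A_1,A_2)=f\big(\hbar^{-1}\log(e^{\hbar A_2}e^{\hbar A_1})\big)\quad(f\in S(\mathfrak h^*)),\qquad R=\exp\Big(\hbar\sum x_i\otimes t^i\Big).$$
Here $x_i$ and $t^i$ are dual bases of $\mathfrak h$ and $\mathfrak h^*$.

On modules where $\mathfrak h^*$ acts nilpotently, these series terminate. In the coordinate $g=e^{\hbar A}$ they are exactly the formulas defining $\mathcal D_0$. Theorem A therefore gives Niu's conjecture.

**Corollary C.** *For every $(G,V)$, Niu's quantum group can be evaluated at $\hbar=2\pi\sqrt{-1}$ on the finite-dimensional modules where $\mathfrak h^*$ acts nilpotently. The resulting braided category is equivalent to the full subcategory $\mathrm{KL}_0$, which is all of $\mathrm{KL}$ when $G$ is semisimple. For general $G$, the equivalence extends to $\mathrm{KL}\simeq\mathcal D$.*

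The whole of $\mathcal D$ has a concrete description. Use coordinates $g=e^{\hbar v}e^{\hbar B}$, with $v\in\Pi V$ and $B\in\mathfrak g$. These are valid near every point of $\exp\mathfrak z$. Computing the conjugation action of $\Pi V$ shows that $\mathcal D$ consists of the finite-dimensional representations of the relations of $U(\mathfrak d)$, with one change. In the bracket of $\Pi V$ with $\Pi V^*$, the $\mathfrak g^*$-valued matrix $\rho(B)$ is replaced by
$$\hbar^{-1}\big(e^{\hbar\rho(B)}-1\big).$$

Finally, Costello, Creutzig and Gaiotto proposed that the self-extensions of the vacuum, in a suitable category, give the functions on the Higgs branch, and they sketched an argument [CCG]. Theorem B makes this precise for the perturbative algebra.

Let $\mathrm{KL}^G\subset\mathrm{KL}_0$ be the full subcategory on which the zero modes of $\mathfrak g$ integrate to an algebraic action of $G$. Let $\mathsf m:T^*V\to\mathfrak g^*$ be the moment map.

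**Corollary D.** *The Yoneda algebra $\operatorname{Ext}^\bullet_{\mathrm{KL}^G}(\mathbb V,\mathbb V)$, with classes of both parities, is the $G$-invariant cohomology of the Koszul complex of $\mathsf m$. If $\mathsf m$ is flat, it is $\mathbb C[\mathsf m^{-1}(0)]^G$.*

*Proof.* Let $N$ be the unipotent supergroup with Lie superalgebra $\mathfrak n=\Pi T^*V\oplus\mathfrak g^*$. This algebra acts nilpotently on objects of $\mathcal M_0$. By Theorem B, $\mathrm{KL}^G$ is the category of finite-dimensional representations of $G\ltimes N$.

Every rational representation is a union of finite-dimensional ones. So the Yoneda algebra is the rational cohomology $H^\bullet(G\ltimes N,\mathbb C)$. Since $G$ is reductive and $N$ is unipotent, this equals $H^\bullet(\mathfrak n,\mathbb C)^G$.

The Chevalley–Eilenberg complex of $\mathfrak n$ is $\mathbb C[T^*V]\otimes\Lambda\mathfrak g$, with differential $x\mapsto\langle\mathsf m,x\rangle$. This is the Koszul complex of $\mathsf m$. It resolves $\mathbb C[\mathsf m^{-1}(0)]$ when $\mathsf m$ is flat. ∎
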